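\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The speed of a KPP front determines its shape\\ in heterogeneous shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamilton-Jacobi method locates a Kolmogorov-Petrovsky-Piskunov (KPP) front in a shifting habitat up to an error $o(t)$. We prove that this coarse information already determines the profile of the front. For reaction-diffusion equations with distributed delay, in any dimension and without a comparison principle, a front that is flat on the macroscopic scale converges on the unit scale to a planar traveling wave, provided the growth rates satisfy a square-root Dini condition around the point of observation. The initial data and the distant habitat play no role. Consequently, with any number of shifts, a front whose speed differs from the shifting speeds converges to a traveling wave. In a slowly varying habitat, traveling waves describe the solution at almost every point of the limiting interface. The condition on the growth rates is sharp: the KPP convergence theorem survives every perturbation of size $o(1/\log^2 t)$, and for each $\delta>0$ it fails for some perturbation of size $\delta/\log^2 t$.
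\end{abstract}

\section{Introduction}

This paper is about the shape of invasion fronts for the equation
\begin{equation}\label{model}
\partial_t u=\Delta u+f_1(z,u(z))+\int f_2\big(z-\zeta,u(z-\zeta)\big)\,\Gamma(d\zeta),\qquad z=(t,x)\in\R\times\R^N.
\end{equation}
The probability measure $\Gamma$ is the law of the maturation time and displacement $\zeta=(\tau,y)$ of a juvenile. The choice $f_1=-du$, $f_2=pue^{-u}$ gives Nicholson's blowflies equation, which in general has no comparison principle. The choice $f_2\equiv0$, $N=1$ includes the Fisher-KPP equation
\begin{equation}\label{kpp}
\partial_tu=\partial_{xx}u+u(r(t,x)-u).
\end{equation}
We fix $M>0$. A \emph{solution} is a mild solution with values in $[0,M]$, and it is \emph{entire} if it is defined for all $t\in\R$. Our aim is to connect the following two notions.

\begin{definition}\label{def}
(a) Let $N=1$. A solution on $t>0$ has \emph{spreading speed} $c$ if, for some $\eta_0>0$ and all $\eta\in(0,\eta_0)$,
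$$
\lim_{t\to\infty}\ \sup_{x\ge(c+\eta)t}u(t,x)=0,\qquad \liminf_{t\to\infty}\ \inf_{(c-\eta_0)t\le x\le(c-\eta)t}u(t,x)>0 .
$$
(b) Let $f_1,f_2$ be independent of $z$, and let $\ell\in\R^{1+N}\setminus\{0\}$. An \emph{$\ell$-wave} is a positive entire solution $\Phi(\ell\cdot z)$ with $\Phi(+\infty)=0$. For $\ell=(-c,\mathbf n)$ with $|\mathbf n|=1$, it is a planar \emph{traveling wave of speed $c$}. The profile $\Phi$ may oscillate near $-\infty$.
\end{definition}

\subsection{The Hamilton-Jacobi approach in shifting environments}

Freidlin \cite{Fr} and Evans and Souganidis \cite{ES} located KPP fronts through the limit of $-\ep\log u(z/\ep)$, which solves a Hamilton-Jacobi equation with an obstacle. Lam and Yu \cite{LY} extended this method to \eqref{model} with $N=1$, in habitats with arbitrarily many shifting speeds, such as $r=\sum_jb_j(x-c_jt)$. They proved that a spreading speed exists and identified it as a free boundary point. They also found a large class of asymptotically homogeneous habitats in which the speed is that of the homogeneous equation. Non-monotone shifts were treated later in \cite{GGM,LNY}; see the survey \cite{LWY}.

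In a shifting habitat the speed is not a local quantity. Through nonlocal pulling \cite{GL,HS}, it can depend on the habitat at a distance of order $t$ from the front. This leaves a basic question. \emph{Is the object that moves at the spreading speed a traveling wave?} The Hamilton-Jacobi limit does not appear to decide this, since it discards all factors $e^{o(t)}$.

\subsection{Convergence to traveling waves}

For the homogeneous equation the answer goes back to \cite{KPP} and was completed by Uchiyama \cite{U} and Bramson \cite{Br}. See \cite{NRR} for a PDE proof, \cite{Gi} for periodic media and \cite{HR,RRR} for higher dimensions. The known convergence proofs rely on the zero number or on precise estimates of the front position.

The work closest to ours is that of Lam and Wu \cite{LW}. They obtain convergence to a wave, together with the logarithmic correction, for \eqref{kpp} when $r$ is piecewise constant with one moving jump. They note that this structure is essential to their method, and ask what happens for a smooth shift. Fronts that travel with a single shift are studied in \cite{BF}. For homogeneous delayed equations, see \cite{AGT,DK} for uniqueness of waves, \cite{So} for their stability and \cite{BS} for estimates of level sets. For bistable equations, the inner profile in the singular limit is justified in \cite{AM}.

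Our approach is local, and it does not use the position of the front beyond leading order.

\subsection{Main results}

Put $r_i(z)=\partial_uf_i(z,0)$. We fix $K>1$, $\kappa>0$ and $\alpha\in(0,1]$, and make the following assumptions for $0\le u\le M$.
\begin{enumerate}
\item[(H1)] $\Gamma$ is a probability measure on $[0,\bar\tau]\times\R^N$, with $\bar\tau<\infty$, and all its exponential moments are finite.
\item[(H2)] For $i=1,2$, $f_i$ is Borel, $f_i(z,0)=0$, $\|f_i(z,\cdot)\|_{C^{1,\alpha}([0,M])}\le K-1$, and $f_i(z,u)/u$ is non-increasing in $u$.
\item[(H3)] Either $f_2\equiv0$, or $f_2(z,u)\ge\kappa u$.
\item[(H4)] $\partial_uf_2(z,u)\ge-r_2(z)$.
\end{enumerate}
Discrete delays are allowed in (H1). Hypothesis (H4) is the condition of Diekmann and Kaper \cite{DK}. Nicholson's birth function satisfies it for all parameter values, and so does the example $f_1=(b_1(x-c_1t)-u)u$, $f_2=b_2(x-c_2t)ue^{-u}$ of \cite{LY}.

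A constant is \emph{structural} if it depends only on $N,\Gamma,M,K,\kappa,\alpha$. We denote by $\theta_0$ a small positive structural constant, fixed in Appendix \ref{app}. Balls $B_\rho(z)$ and $B_\rho=B_\rho(0)$ are taken in space-time.

\begin{theorem}[Flat fronts are waves]\label{thm:flat}
Let $L_n\to\infty$. Let $u_n$ be a positive solution of \eqref{model} on $t>-L_n$, with nonlinearities $f_i^n$ that satisfy {\rm(H1)--(H4)} and $r_1^n+r_2^n\ge\kappa$ in $B_{L_n}$. Suppose that $f_i^n(z,u)\to f_i(u)$ locally uniformly, and that
\begin{equation}\label{dini}
\int_1^{L_n}\sqrt{\omega_n(\rho)}\,\frac{d\rho}{\rho}\to0,\qquad\text{where }\ \omega_n(\rho)=\max_{i=1,2}\ \operatorname*{osc}_{B_\rho}r_i^n .
\end{equation}
Suppose also that, for some $\ell\ne0$,
\begin{equation}\label{flat}
u_n(L_nz)\to0\quad\text{locally uniformly in }\{z\in B_1:\ \ell\cdot z>0\}.
\end{equation}
Then every locally uniform limit $U$ of a subsequence of $(u_n)$ satisfies one of the following:
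$$
U\equiv0,\qquad U\ge\theta_0\ \text{everywhere},\qquad U\text{ is an $\ell$-wave of the limit equation.}
$$
The $\ell$-wave is unique up to translation, and $\liminf_{s\to-\infty}\Phi(s)\ge\theta_0$.
\end{theorem}

Condition \eqref{flat} is one-sided. It involves no rate of decay, and it says nothing about a layer of width $o(L_n)$ around the front. Our first consequence answers the question raised above.

\begin{theorem}[The speed determines the shape]\label{thm:speed}
Let $N=1$, assume {\rm(H1)--(H4)}, and let $u$ have spreading speed $c$. Suppose that $f_i(t,x,\cdot)\to f_i^\infty$ as $t\to\infty$ and $x/t\to c$. Suppose also that, uniformly for $x/t$ near $c$,
\begin{equation}\label{rate}
r_i(t,x)=R_i(x/t)+o\big(1/\log^2t\big),\qquad i=1,2,
\end{equation}
with $R_i$ H\"older continuous near $c$ and $R_1(c)+R_2(c)>0$. Then the equation with nonlinearities $f_i^\infty$ has a traveling wave $\Phi_c$ of speed $c$, unique up to translation, and there is a function $m$ such that
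\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\ge-A}\big|u(t,m(t)+x)-\Phi_c(x)\big|=0\qquad\text{for every }A>0 .
\end{equation}
Moreover, $m(t+s)-m(t)\to cs$ as $t\to\infty$, locally uniformly in $s$.
\end{theorem}

The theorem applies to the speeds found in \cite{GGM,LNY,LY} whenever its hypotheses on the coefficients hold. Locally pulled fronts, nonlocally pulled fronts and the borderline between them are all covered.

The second consequence supplies the inner profile in the geometric optics limit of \cite{ES,Fr}, for arbitrary initial data.

\begin{theorem}[Fronts are waves almost everywhere]\label{thm:optics}
Let $\mathcal O=(0,\infty)\times\R^N$. Let $f_i$ be continuous and satisfy {\rm(H1)--(H4)}, with $r_i$ locally H\"older continuous and $r_1+r_2\ge\kappa$. For $\ep>0$, let $u_\ep$ be any positive solution on $t>0$ of \eqref{model} with nonlinearities $f_i(\ep z,u)$, and set $u^\ep(z)=u_\ep(z/\ep)$. Every sequence $\ep\to0$ has a subsequence $\ep_n$ for which there is a relatively closed set $\cI\subset\mathcal O$ with these properties.
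\begin{itemize}
\item[\rm(i)] $u^{\ep_n}\to0$ locally uniformly in $\mathcal O\setminus\cI$. On each compact subset of $\operatorname{Int}\cI$, $u^{\ep_n}>\theta_0$ for large $n$.
\item[\rm(ii)] $\partial\cI\cap\mathcal O$ is locally a Lipschitz graph. In particular, it has a tangent plane at almost every point.
\item[\rm(iii)] Let $\bar z$ be a point of $\partial\cI\cap\mathcal O$ with a tangent plane, and let $\ell$ be the outer normal there. There exist $z_n\to\bar z$ with $u^{\ep_n}(z_n)=\theta_0/2$. For any such points, every subsequential limit of $u^{\ep_n}(z_n+\ep_n\,\cdot)$ is a translate of the $\ell$-wave of the equation with nonlinearities $f_i(\bar z,\cdot)$.
\end{itemize}
\end{theorem}

The slope condition on the birth function cannot be weakened.

\begin{proposition}\label{prop:slope}
Let $g\in C^2([0,\infty))$ be bounded, with $g(0)=0$ and $g(u)/u$ positive and strictly decreasing. Suppose that $g'(u_*)<-g'(0)$ for some $u_*$, and put $d=g(u_*)/u_*$. For $N=2$, $f_1=-du$, $f_2=g$ and suitable $\Gamma$ and $M$, hypotheses {\rm(H1)--(H3)} hold and the conclusion of Theorem \ref{thm:flat} fails.
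\end{proposition}

\subsection{Applications to the Fisher-KPP model}

In this subsection $r$ is bounded, and initial data are bounded, continuous, non-negative and not identically zero.

\begin{theorem}\label{thm:shifts}
Let $r=\sum_{j=1}^Jb_j(x-c_jt)$, where the $c_j$ are distinct, each $b_j$ is continuous and monotone with $\inf b_j>0$, and $b_j(y)-b_j(\pm\infty)=o(1/\log^2|y|)$ as $y\to\pm\infty$. Let $u$ solve \eqref{kpp}, with $u(0,x)$ compactly supported or equal to $e^{-(\mu+o(1))x}$ as $x\to\infty$ for some $\mu>0$. Let $c$ be the spreading speed of $u$, which exists by \cite[Theorems 1 and 2]{LY}. If $c\notin\{c_1,\dots,c_J\}$, then \eqref{conv} holds.
\end{theorem}

For $J=1$ and $c\ne c_1$, this settles the convergence part of the question in \cite{LW}.

If $r\to1$ uniformly as $t\to\infty$, then compactly supported data spread at speed $2$, however slow the convergence. For the profile there is a sharp threshold.

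\begin{theorem}\label{thm:sharp}
Consider \eqref{kpp} with compactly supported initial data.
\begin{itemize}
\item[\rm(i)] If $\sup_x|r(t,x)-1|=o(1/\log^2t)$, then every solution satisfies \eqref{conv} with $c=2$.
\item[\rm(ii)] For each $\delta>0$ there is a smooth $r$ with $|r(t,x)-1|\le\delta/\log^2(2+t)$ for which no solution satisfies \eqref{conv}, for any $m$ and any traveling wave of the equation with $r\equiv1$.
\end{itemize}
\end{theorem}

\begin{remark}
Two questions are not treated here. The first concerns fronts locked to a shift, that is, $c=c_j$. There the habitat near the front is not homogeneous, and forced waves \cite{BF} are the natural limits. The second is the size of $m(t)-ct$, which depends on the initial data and the distant habitat \cite{Br,LW}.
\end{remark}

\section{Proof of Theorem \ref{thm:flat}}

\subsection{Outline of the main arguments}\label{sec:outline}

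The proof has four steps.
\begin{enumerate}
\setlength\itemsep{0em}
\item At every scale $\rho$, the function $-\log u_n$ satisfies a Hopf-Lax formula with an error of order $\rho\,\omega_n(C\rho)+\sqrt\rho$.
\item From one scale to the next, the mean velocity of a nearly optimal path changes by at most the square root of the relative error. By \eqref{dini} these changes add up to little, so the velocity imposed by \eqref{flat} at scale $L_n$ is inherited by $U$.
\item The limit $U$ is comparable to a solution of a monotone equation. An entropy argument for an associated Markov chain shows that this solution is planar.
\item A Laplace transform identity transfers planarity to $U$. Only this step uses (H4).
\end{enumerate}
Step 2 follows the pattern of the regularity theory for almost minimizers \cite{Ta}. In Step 3, monotone envelopes go back to Thieme \cite{Th}, and the entropy argument is a nonlinear version of one used for harmonic functions \cite{BDKY,KV}. Step 4 is in the spirit of \cite{AGT,DK}. For the classical equation, the rigidity proved in Steps 3 and 4 is closely related to the results on entire solutions in \cite{BH,GWZ,HN}, which we do not use.

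Given constants $r_1,r_2$ with $|r_i|\le K-1$, $r_2\ge0$ and $r_1+r_2\ge\kappa$, we use the Hamiltonian of \cite{LY},
$$
H(\xi)=q+|p|^2+r_1+r_2\int e^{\xi\cdot\zeta}\,\Gamma(d\zeta),\qquad \xi=(q,p)\in\R\times\R^N .
$$
It is convex and analytic, with $H(0)>0$ and $\partial_qH\ge1$. Define $\lambda(p)$ by $H(-\lambda(p),p)=0$. Then $\lambda(0)>0$ and $\lambda(p)\ge|p|^2+r_1$, and differentiating twice gives $D^2\lambda\ge(2/\partial_qH)\,\mathrm{Id}$. So the Legendre transform $\lambda^*$ is smooth and superlinear, with positive definite Hessian. For $\zeta=(\tau,y)$ with $\tau>0$, put
$$
\cL(\zeta)=\tau\lambda^*(y/\tau)=\max\{\xi\cdot\zeta:\ H(\xi)\le0\}\ \ge\ -\lambda(0)\tau .
$$
The maximizer is $\xi=\nabla\cL(\zeta)$. It is the unique $\xi$ such that $H(\xi)=0$ and $\zeta$ is a positive multiple of $\nabla H(\xi)$. For $A\ge1$, let
$$
\cK_A=\{\zeta=(\tau,y):\ \tau\ge1/A,\ |\zeta|\le A\}.
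$$
The gradient of $\cL$ is bounded on $\rho\cK_A$, uniformly in $\rho>0$ and in $(r_1,r_2)$.

Next we write the equation in integral form. Set $g_1=Ku+f_1$, $g_2=f_2$, $\bar r_1=K+r_1$, $\bar r_2=r_2$, and
$$
k_1(d\zeta)=\one_{\tau>0}\,(4\pi\tau)^{-N/2}e^{-K\tau-|y|^2/4\tau}\,d\zeta,\qquad k_2=k_1*\Gamma,\qquad k=\bar r_1k_1+\bar r_2k_2 .
$$
By Duhamel's formula, an entire solution satisfies
\begin{equation}\label{integral}
U=k_1*g_1(U)+k_2*g_2(U).
\end{equation}
For $q+|p|^2<K$, and in particular when $H(\xi)\le0$, we have
\begin{equation}\label{laplacek}
\int e^{\xi\cdot\zeta}\,k(d\zeta)=1+\frac{H(\xi)}{K-q-|p|^2}.
\end{equation}
Hence, if $H(\xi)=0$, then $P_\xi(d\zeta)=e^{\xi\cdot\zeta}k(d\zeta)$ is a probability measure. It has a finite exponential moment, and its mean is a positive multiple of $\nabla H(\xi)$.

\begin{lemma}\label{lem:chernoff}
There are structural constants $\beta,C>0$ such that $\int e^{\beta|\zeta|}dk\le C$ and, for all $A\ge1$ and $n\ge1$,
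$$
k^{*n}\big(\R^{1+N}\setminus n\cK_A\big)\le(C/A)^n,\qquad \int_{n\cK_A}e^{\cL}\,dk^{*n}\le C(A)\,n^{N+1}.
$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{laplacek}. Markov's inequality then gives $k^{*n}(|\zeta|>An)\le C^ne^{-\beta An}$. Taking $\xi=(-A,0)$ in \eqref{laplacek} gives $k^{*n}(\tau<n/A)\le e^n(C/A)^n$. Finally, split $n\cK_A$ into $C(A)n^{N+1}$ sets of diameter at most $1$. On each set we have $\cL(\zeta)\le\xi\cdot\zeta+C(A)$, where $\xi$ is the value of $\nabla\cL$ at one of its points, and $\int e^{\xi\cdot\zeta}dk^{*n}=1$.
\end{proof}

In the next two statements, (H1)--(H3) hold, $u$ is a positive solution on $t>-L$, and $r_1+r_2\ge\kappa$ in $B_L$. We form $H,\cL,k$ with the constants $r_i(0)$, and put
$$
w=\log(M/u)\ge0,\qquad \omega(\rho)=\max_i\ \operatorname*{osc}_{B_\rho}r_i .
$$

\begin{lemma}\label{lem:sat}
There is a structural constant $C_0$ with the following property. If $\omega(L)\le1/C_0$, $R\ge C_0$, and $u\ge e^{-R/C_0}$ on a ball $B_R(z)\subset B_L$, then $u(z)>\theta_0$.
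\end{lemma}

\begin{proposition}\label{prop:HL}
For each $A\ge1$ there is $C_A\ge A$, depending only on $A$ and the structure, with the following property. Let $\omega(L)\le1/C_A$, $C_A\le\rho\le L/C_A$ and $|z|\le A\rho$, and put
$$
E(\rho)=C_A\big(\rho\,\omega(C_A\rho)+\sqrt\rho\,\big).
$$
\begin{itemize}
\item[\rm(a)] If $w(z)\le A\rho$, then $w(z-\zeta)+\cL(\zeta)\le w(z)+E(\rho)$ for some $\zeta\in\rho\cK_{C_A}$.
\item[\rm(b)] If $u(z)\le\theta_0$, then $w(z-\zeta)+\cL(\zeta)\ge w(z)-E(\rho)$ for every $\zeta\in\rho\cK_A$ with $w(z-\zeta)\le A\rho$.
\end{itemize}
\end{proposition}

Both are proved in Appendix \ref{app}. Note that the obstacle of the Hamilton-Jacobi equation is absent from (b), although $z$ may lie on the front.

\subsection{From the macroscopic scale to the unit scale}

Let $u_n\to U$ be as in Theorem \ref{thm:flat}. (Convergent subsequences always exist, by parabolic estimates.) Then $U$ is an entire solution of the limit equation. By (H2), $r_i^n(0)\to r_i:=f_i'(0)$. From now on $H,\cL,k$ refer to the limit equation, and $w_n,\cL_n,E_n$ refer to $u_n$.

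If $U(t_0,x_0)=0$, then $U=0$ for $t\le t_0$ by \eqref{integral}. In that case $U\le k^{*n}*U\le Mk^{*n}(\tau\le t-t_0)\to0$, so $U\equiv0$. We may therefore assume that $U>0$ and that $U<\theta_0$ somewhere. The hypotheses persist after a fixed translation, if $L_n$ is divided by a suitable constant. Also, \eqref{dini} implies $\omega_n(L_n/2)\to0$. Hence we may assume
$$
0<U(0)<\theta_0,\qquad \omega_n(L_n)\to0 .
$$
Put $W=\log(M/U)$. Proposition \ref{prop:HL} applies to $U$ with $\omega=0$ and any $L$. Part (b), with a larger $A$, gives
\begin{equation}\label{lowerW}
W(-\zeta)+\cL(\zeta)\ge-C(A)\sqrt\rho\qquad\text{for }\zeta\in\rho\cK_A,\ \rho\ge C(A).
\end{equation}
The restriction on $W(-\zeta)$ in (b) can be dropped here, because \eqref{lowerW} is trivial when $W(-\zeta)/\rho$ is large.

\begin{proposition}\label{prop:scales}
The function $\sigma\mapsto H(\sigma\ell)$ has a positive zero. Rescale $\ell$ so that its smallest positive zero is $\sigma=1$, and write $\ell=(q,p)$. If $\zeta^j=(\tau^j,y^j)$ satisfies $\tau^j\to\infty$ and $W(-\zeta^j)+\cL(\zeta^j)\le o(\tau^j)$, then $y^j/\tau^j\to\nabla\lambda(p)$. In particular, $\cL(\zeta^j)=\ell\cdot\zeta^j+o(\tau^j)$.
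\end{proposition}

\begin{proof}
Let $\cE_n(\zeta)=w_n(-\zeta)+\cL_n(\zeta)$. Since $w_n\ge0$ and $\lambda^*$ is superlinear, there is a structural $A\ge2$ such that
\begin{equation}\label{apriori}
\cE_n(\zeta)\le\tau\quad\Longrightarrow\quad|\zeta|\le A\tau/2\ \text{ and }\ w_n(-\zeta)\le A\tau .
\end{equation}
We use Proposition \ref{prop:HL} with this $A$. In this proof, $C$ and $\gamma$ are positive structural constants. Fix $\eta\in(0,\frac12]$ and $\zeta_0=(\tau_0,y_0)$, with $\tau_0$ larger than a structural constant, such that
$$
W(-\zeta_0)+\cL(\zeta_0)<\eta\tau_0 .
$$
Such points exist by Proposition \ref{prop:HL}(a) for $U$. For large $n$ we have $\cE_n(\zeta_0)<\eta\tau_0$ and $u_n(0)<\theta_0$.

\emph{Step 1: a chain of scales.} Suppose that $\zeta_j=(\tau_j,y_j)$ has been defined and that $\cE_n(\zeta_j)\le\tau_j$. Apply (a) with $z=-\zeta_j$ and $\rho=\tau_j$ to obtain $\zeta'\in\tau_j\cK_{C_A}$, and put $\zeta_{j+1}=\zeta_j+\zeta'$. Then
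\begin{equation}\label{geom}
1+1/C_A\le\tau_{j+1}/\tau_j\le1+C_A .
\end{equation}
Write $\nu_j=y_j/\tau_j$. The velocities of $\zeta_j$ and $\zeta'$ lie in a fixed ball, on which $\lambda^*$ is uniformly convex. Thus
$$
\cL_n(\zeta_j)+\cL_n(\zeta')-\cL_n(\zeta_{j+1})\ge\gamma\tau_j|\nu_{j+1}-\nu_j|^2,
$$
and therefore
\begin{equation}\label{recursion}
\cE_n(\zeta_{j+1})+\gamma\tau_j|\nu_{j+1}-\nu_j|^2\le\cE_n(\zeta_j)+E_n(\tau_j).
\end{equation}
Summing, and using \eqref{geom} and the monotonicity of $\omega_n$, we get
\begin{equation}\label{excess}
\cE_n(\zeta_{j+1})\le\eta\tau_0+CE_n(\tau_j).
\end{equation}
The right side is at most $\tau_{j+1}$ when $\tau_0$ and $n$ are large, so the construction continues. We stop at the first index $J=J(n)$ with $\tau_J\ge\delta L_n$, where $\delta=(2C_A)^{-3}$. Then $2C_A\tau_J\le L_n$, so all the scales used are admissible in Proposition \ref{prop:HL}.

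Part (b) at $z=0$ gives $\cE_n(\zeta_{j+1})\ge-E_n(\tau_{j+1})$. Together with \eqref{recursion} and \eqref{excess}, this yields
$$
|\nu_{j+1}-\nu_j|\le C\Big(\sqrt{\eta\tau_0/\tau_j}+\tau_j^{-1/4}+\sqrt{\omega_n(C_A\tau_{j+1})}\Big).
$$
We sum over $j$ and use \eqref{geom} to obtain
\begin{equation}\label{drift}
|\nu_J-\nu_0|\le C\Big(\sqrt\eta+\tau_0^{-1/4}+\int_1^{L_n}\sqrt{\omega_n(\rho)}\,\frac{d\rho}\rho\Big).
\end{equation}

\emph{Step 2: the velocity at the top scale.} Along a subsequence, $\zeta_J/L_n\to\bar\zeta$, and the time component of $\bar\zeta$ is at least $\delta$. By \eqref{excess}, $\cE_n(\zeta_J)\le o(L_n)$. Since $w_n\ge0$, it follows that $\cL(\bar\zeta)\le0$. Let $\xi=\nabla\cL(\bar\zeta)$. Then $H(\xi)=0$, so $\xi\ne0$.

Take any $z$ with $\xi\cdot z<0$. After multiplying it by a small positive number, we have $|z|<\delta/2$ and $\cL(\bar\zeta+z)<\cL(\bar\zeta)$. By \eqref{apriori}, $\zeta_J+L_nz\in\tau_J\cK_A$. If $u_n(L_nz)\le\theta_0$, then (b) gives
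$$
0\le w_n(L_nz)\le w_n(-\zeta_J)+\cL_n(\zeta_J+L_nz)+o(L_n)\le L_n\big(\cL(\bar\zeta+z)-\cL(\bar\zeta)+o(1)\big),
$$
which is impossible for large $n$. So $u_n(L_nz)>\theta_0$, and \eqref{flat} forces $\ell\cdot z\le0$.

Thus $\xi\cdot z<0$ implies $\ell\cdot z\le0$, which means that $\xi=\sigma\ell$ for some $\sigma>0$. Moreover $\xi\cdot\nabla H(\xi)$ has the sign of $\xi\cdot\bar\zeta=\cL(\bar\zeta)\le0$. By convexity and analyticity, $\sigma$ is the smallest positive zero of $H(\sigma\ell)$. After the rescaling we have $\xi=\ell$, so $\nu_J\to\nabla\lambda(p)$. Now \eqref{drift} and \eqref{dini} give
$$
|y_0/\tau_0-\nabla\lambda(p)|\le C\big(\sqrt\eta+\tau_0^{-1/4}\big).
$$
Applying this with $\zeta_0=\zeta^j$ and $\eta=\eta_j\to0$ completes the proof.
\end{proof}

In the rest of this section $\ell$ is normalized in this way, and $P=P_\ell$. For every $m\ge1$, the measure $P^{*m}$ is equivalent to Lebesgue measure on $\{\tau>0\}$.

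\subsection{An entropy argument}

Put $G_i(u)=g_i(\min\{u,\theta_0\})$. By the choice of $\theta_0$ in Appendix \ref{app}, $G_i$ is non-decreasing and $G_i\le g_i$. Also, $G_i(u)/u$ is non-increasing. With $\ep_0=\theta_0/M$, we have $G_i(\ep_0U)=g_i(\ep_0U)\ge\ep_0g_i(U)$. So $U$ is a supersolution, and $\ep_0U$ is a subsolution, of
\begin{equation}\label{aux}
\tilde U=k_1*G_1(\tilde U)+k_2*G_2(\tilde U).
\end{equation}
Monotone iteration gives a solution with $\ep_0U\le\tilde U\le U$. It is continuous because $k_i\in L^1$.

\begin{proposition}\label{prop:entropy}
$\tilde U(z)=\Psi(\ell\cdot z)$, where $\Psi(s)$ is non-increasing and $e^s\Psi(s)$ is non-decreasing.
\end{proposition}

\begin{proof}
Let $v(z)=e^{\ell\cdot z}\tilde U(z)$. By \eqref{aux}, the formula
$$
Q\varphi=\tilde U^{-1}\sum_ik_i*\big(G_i(\tilde U)\varphi\big)
$$
defines a Markov kernel on $\R^{1+N}$. Since $G_i(u)\le\bar r_iu$, for $\varphi\ge0$ we have
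\begin{equation}\label{dom}
Q^n\varphi\le\tilde U^{-1}\,k^{*n}*(\tilde U\varphi)=v^{-1}\,P^{*n}*(v\varphi).
\end{equation}

\emph{Step 1: for every $z$ and $\gamma>0$, $Q^n\one_{\{v>e^{\gamma n}\}}(z)\to0$.}
By Lemma \ref{lem:chernoff}, we can fix $A$ so that the $k^{*n}$-measure of the complement of $n\cK_A$ tends to $0$. We claim that there is $\gamma'>0$ such that, for large $n$,
$$
\zeta\in n\cK_A,\quad v(z-\zeta)>e^{\gamma n}\quad\Longrightarrow\quad W(z-\zeta)+\cL(\zeta)\ge\gamma'n .
$$
Otherwise there is a subsequence of such points $\zeta_n$ with $W(z-\zeta_n)+\cL(\zeta_n)\le o(n)$. Proposition \ref{prop:scales}, applied to $\zeta_n-z$, gives $\cL(\zeta_n)=\ell\cdot\zeta_n+o(n)$. By \eqref{lowerW},
$$
\log v(z-\zeta_n)\le-\ell\cdot\zeta_n-W(z-\zeta_n)+O(1)\le o(n),
$$
a contradiction. By \eqref{dom}, the claim and Lemma \ref{lem:chernoff},
$$
Q^n\one_{\{v>e^{\gamma n}\}}(z)\le o(1)+\frac{Me^{-\gamma'n}}{\tilde U(z)}\int_{n\cK_A}e^{\cL}\,dk^{*n}\to0 .
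$$

\emph{Step 2: a supermartingale.} Fix $h\in\R^{1+N}$, with time component $h_0$, and put
$$
\Theta(z)=\min\{1,\tilde U(z+h)/\tilde U(z)\},\qquad \Theta_*=\min\{1,e^{-\ell\cdot h}\}.
$$
We have $G_i(\tilde U(\cdot+h))\ge G_i(\Theta\tilde U)\ge\Theta\,G_i(\tilde U)$. Hence \eqref{aux} gives $\Theta\ge Q\Theta$.

\emph{Step 3: a contraction where $\Theta$ is too small.} Let $\ep>0$, and choose $m$ with $P^{*m}(\tau>h_0)>1-\ep$. We claim that, for some $\gamma>0$,
\begin{equation}\label{hellinger}
\Theta(z)<\Theta_*-\ep\quad\Longrightarrow\quad Q^m(v^{-1/2})(z)\le e^{-\gamma}\,v^{-1/2}(z).
\end{equation}
For a given $z$, put $\psi(\zeta)=v(z-\zeta)/v(z)$. By \eqref{dom}, there is a function $0\le a\le1$ such that
$$
Q^m\varphi(z)=\int a(\zeta)\psi(\zeta)\varphi(z-\zeta)\,P^{*m}(d\zeta).
$$
Since $\int a\psi\,dP^{*m}=1$,
$$
\int\big[a(\sqrt\psi-1)^2+(1-a)\big]\,dP^{*m}=2-2\,v^{1/2}(z)\,Q^m(v^{-1/2})(z).
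$$
If the claim is false, the right side tends to $0$ along points $z_n$ with $\Theta(z_n)<\Theta_*-\ep$. Along a subsequence, the corresponding functions $a_n$ and $\psi_n$ then tend to $1$ almost everywhere in $\{\tau>0\}$. By Step 2,
$$
\Theta(z_n)\ge Q^m\Theta(z_n)=\int a_n(\zeta)\min\big\{\psi_n(\zeta),\,e^{-\ell\cdot h}\psi_n(\zeta-h)\big\}\,P^{*m}(d\zeta).
$$
Fatou's lemma gives $\liminf\Theta(z_n)\ge\Theta_*P^{*m}(\tau>h_0)>\Theta_*-\ep$. This contradiction proves \eqref{hellinger}.

\emph{Step 4: conclusion.} Let $(Z_j)$ be the Markov chain with kernel $Q^m$ and $Z_0=z$. Let $T$ be the first $j$ with $\Theta(Z_j)\ge\Theta_*-\ep$. By \eqref{hellinger}, $\E[v^{-1/2}(Z_j);\,T\ge j]\le e^{-\gamma j}v^{-1/2}(z)$. With Step 1, this gives
$$
\mathbb P(T\ge j)\le e^{-\gamma j/2}v^{-1/2}(z)+\mathbb P\big(v(Z_j)>e^{\gamma j}\big)\to0 .
$$
So $T$ is finite almost surely. Optional stopping for the bounded supermartingale $\Theta(Z_j)$ yields $\Theta(z)\ge\Theta_*-\ep$. As $\ep$ is arbitrary,
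$$
\tilde U(z+h)\ge\min\{1,e^{-\ell\cdot h}\}\,\tilde U(z)\qquad\text{for all }z,h\in\R^{1+N},
$$
which is the assertion.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:flat}}

Let $Y=\ell\cdot X$, where $X$ has law $P$. Then $\E Y\le0$. Put $\iota=0$ if $\E Y<0$, and $\iota=1$ if $\E Y=0$. By \eqref{laplacek}, the function $D(\sigma)=\E e^{-\sigma Y}-1$ is positive for $0<\sigma<1$. It vanishes to exact order $\iota+1$ at $\sigma=0$.

Write $\hat V(\sigma)=\int_\R e^{-\sigma s}V(s)\,ds$. If $V\ge0$ and $\hat V$ is finite on $(0,1)$, then Fubini's theorem gives
\begin{equation}\label{laplace}
\hat F(\sigma)=D(\sigma)\hat V(\sigma)\quad\text{for }0<\sigma<1,\qquad\text{where }F(s)=\E V(s-Y)-V(s).
\end{equation}

\emph{Step 1: decay.} Let $0<\sigma<1$ and $\zeta=\nabla H(\sigma\ell)$. Since $H(\sigma\ell)>0=H(\ell)$, convexity gives $\ell\cdot\zeta<0$. It also gives $\xi\cdot\zeta\le\sigma\ell\cdot\zeta$ whenever $H(\xi)\le0$, that is, $\cL(\zeta)\le\sigma\ell\cdot\zeta$. Applying \eqref{lowerW} along the ray through $\zeta$, we find $\Psi(s)\le e^{-\sigma s+o(s)}$ as $s\to\infty$. This holds for every $\sigma<1$.

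Both $\bar r_iu-g_i(u)$ and $\bar r_iu-G_i(u)$ lie in $[0,Cu^{1+\alpha}]$, and $U\le\tilde U/\ep_0$. So for $v=e^{\ell\cdot z}\tilde U$, and also for $v=e^{\ell\cdot z}U$, there is $\gamma>0$ such that
\begin{equation}\label{sink}
0\le P*v-v\le C\,P*\big(e^{\ell\cdot z}\tilde U^{1+\alpha}\big)\le Ce^{-\gamma|\ell\cdot z|}.
\end{equation}
Hence \eqref{laplace}, for $V=e^s\Psi$, gives $\hat V(\sigma)\le C\sigma^{-\iota-1}$ for small $\sigma$. Since $V$ is non-decreasing, $V(s)\le\sigma e^{\sigma s}\hat V(\sigma)$. Taking $\sigma=1/s$ for large $s$, we conclude that
\begin{equation}\label{growth}
e^{\ell\cdot z}U(z)\le C\big(1+(\ell\cdot z)^+\big)^\iota .
\end{equation}

\emph{Step 2: small increments.} From now on $v=e^{\ell\cdot z}U$. We claim that, locally uniformly in $h$,
\begin{equation}\label{incr}
v(z+h)-v(z)=o\big((\ell\cdot z)^\iota\big)\qquad\text{as }\ell\cdot z\to\infty .
\end{equation}
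Let $\ell\cdot z_n\to\infty$ and $v_n=v(z_n+\cdot)/(\ell\cdot z_n)^\iota$. By \eqref{growth}, $0\le v_n(z)\le C(1+|z|)$ and $\limsup v_n\le C$. By \eqref{sink}, $P*v_n-v_n\to0$ locally uniformly. The functions $P*v_n$ are locally equicontinuous, because $P$ has a density with a finite first moment. So a subsequence of $(v_n)$ converges locally uniformly to a bounded continuous solution of $\varphi=P*\varphi$. The Choquet-Deny theorem \cite{CD} states that such a function is invariant under translation by every point of the support of $P$. It is therefore constant, which proves \eqref{incr}.

\emph{Step 3: if two entire solutions satisfy $e^{\ell\cdot z}|U_1-U_2|=o((\ell\cdot z)^\iota)$ as $\ell\cdot z\to\infty$, then $U_1=U_2$.}
By (H2) and (H4), $|g_i'|\le\bar r_i$. So $|U_1-U_2|\le k*|U_1-U_2|$ by \eqref{integral}. The function
$$
V(s)=e^s\sup_{\ell\cdot z=s}|U_1(z)-U_2(z)|
$$
is continuous, since entire solutions are uniformly continuous, and it satisfies $F\ge0$ in \eqref{laplace}. We have $V\le Me^s$ and $V=o(s^\iota)$ at $+\infty$, so $\hat V(\sigma)=o(\sigma^{-\iota-1})$ as $\sigma\to0$. Thus $\hat F(\sigma)\to0$, and $F=0$ almost everywhere by Fatou's lemma. Using \eqref{laplace} again, $V=0$.

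\emph{Step 4: conclusion.} By \eqref{incr}, Step 3 applies to $U$ and $U(\cdot+h)$ whenever $\ell\cdot h=0$. So $U=\Phi(\ell\cdot z)$, and $\Phi(+\infty)=0$ by \eqref{growth}. Since $\Phi\ge\Psi$ and $\Psi$ is non-increasing, Lemma \ref{lem:sat} gives $\liminf_{s\to-\infty}\Phi(s)\ge\theta_0$.

It remains to prove uniqueness. Every $\ell$-wave satisfies the hypotheses of the theorem as a constant sequence, so all of the above applies to it. Let $V=e^s\Phi$, and let $F$ be as in \eqref{laplace}. We integrate the definition of $F$ from $-\infty$, once if $\iota=0$ and twice if $\iota=1$. By \eqref{growth}, \eqref{incr} and dominated convergence, as $s\to\infty$,
\begin{align*}
\int_{-\infty}^sF(s')\,ds'&=\E\int_0^{-Y}V(s+s')\,ds'=|\E Y|\,V(s)+o(1)&&\text{if }\iota=0,\\
\int_{-\infty}^s(s-s')F(s')\,ds'&=\E\int_0^{-Y}(-Y-s')V(s+s')\,ds'=\tfrac12\E[Y^2]\,V(s)+o(s)&&\text{if }\iota=1.
\end{align*}
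In view of \eqref{sink}, $V(s)/s^\iota$ has a finite limit. The limit is positive, by Step 3 with $U_2=0$, and a translation makes it equal to $1$. Two waves normalized in this way coincide, by Step 3. \qed

\section{Applications}

\subsection{Shifting environments}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
After decreasing $\kappa$, we have $r_1+r_2\ge\kappa$ for large $t$ in a sector around the ray $x=ct$. The solution is positive for large $t$.

We first check that Theorem \ref{thm:flat} applies, with $\ell=(-c,1)$, to $u_n=u(t_n+\cdot,x_n+\cdot)$ whenever $t_n\to\infty$ and $x_n/t_n\to c$. By Definition \ref{def}, there is a non-increasing function $\eta(t)\to0$ with $\sup_{x\ge(c+\eta(t))t}u(t,x)\to0$. Choose $\delta_n\to0$ so slowly that
$$
|x_n/t_n-c|+\eta(t_n/2)+1/t_n=o(\delta_n),
$$
and put $L_n=\delta_nt_n$. Then \eqref{flat} holds. If $\alpha'$ is the H\"older exponent of the $R_i$, then \eqref{rate} gives $\omega_n(\rho)\le C(\rho/t_n)^{\alpha'}+o(1/\log^2t_n)$. So the integral in \eqref{dini} is at most $C\delta_n^{\alpha'/2}+o(1)$, as required.

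For $\theta\in(0,\theta_0)$ and large $t$, let $m(t)=\max\{x:u(t,x)\ge\theta\}$. By Lemma \ref{lem:sat}, $u(t,(c-\eta)t)>\theta_0$ for each small $\eta>0$ and all large $t$. Hence $m(t)/t\to c$. Any limit $U$ of translates of $u$ by $(t_n,m(t_n))$ has $U(0)=\theta$. By Theorem \ref{thm:flat}, the wave $\Phi_c$ exists and $U=\Phi_c(x-ct+a)$ for some $a$.

The definition of $m$ gives $\bar\Phi(a)=\theta$, where $\bar\Phi(a)=\max_{[a,\infty)}\Phi_c$. Since $\bar\Phi$ is monotone, this determines $a$ for all but countably many $\theta$. Fix such a $\theta$, and translate $\Phi_c$ so that $a=0$. Then, as $t\to\infty$,
\begin{equation}\label{locconv}
u(t+s,m(t)+x)\to\Phi_c(x-cs)\qquad\text{locally uniformly in }(s,x).
\end{equation}

Suppose that $x_n-m(t_n)\to\infty$ while $u(t_n,x_n)$ stays away from $0$. Then $x_n/t_n\to c$, and a limit of translates by $(t_n,x_n)$ is non-zero and at most $\theta$ at time $0$. By Theorem \ref{thm:flat} it is a wave with $\sup\Phi_c\le\theta<\theta_0$, which is impossible. This proves \eqref{conv}.

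Finally, $\Phi_c>\theta$ at points arbitrarily close to $0$. So \eqref{locconv} gives $m(t+s)-m(t)\ge cs-o(1)$, locally uniformly in $s\in\R$. Replacing $(t,s)$ by $(t+s,-s)$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:shifts} and \ref{thm:sharp}{\rm(i)}]
The solution is bounded, and (H1)--(H4) hold with $f_2\equiv0$. The spreading speed exists by \cite{LY} in the first case. In the second case it equals $2$, by comparison with constant growth rates. In both cases \eqref{rate} holds with $R_1$ equal to a positive constant near $c$, so Theorem \ref{thm:speed} applies.
\end{proof}

\subsection{Slowly varying environments}

\begin{proof}[Proof of Theorem \ref{thm:optics}]
Choose $\ep_n$ so that the closed sets $\cI_n=\{u^{\ep_n}\ge\theta_0\}$ converge in $\mathcal O$, in the sense of Kuratowski, to a set $\cI$. Thus each point of $\cI$ is a limit of points $z_n\in\cI_n$, and each cluster point in $\mathcal O$ of such points belongs to $\cI$.

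Fix $\bar z\in\mathcal O$, and form $\lambda$ and $\cL$ with the constants $r_i(\bar z)$. Then $\cL(1,\nabla\lambda(0))=-\lambda(0)<0$. For small $\gamma>0$, let
$$
\mathcal C=\{s(1,\nu):\ 0<s<\gamma,\ |\nu-\nabla\lambda(0)|<\gamma\}.
$$
We claim the following, along any subsequence. If $z_n\to z'\in B_\gamma(\bar z)$ and $\liminf u^{\ep_n}(z_n)>0$, then $u^{\ep_n}>\theta_0$ on each compact subset of $z'+\mathcal C$ for large $n$.

To see this, apply Proposition \ref{prop:HL}(b) to $u_{\ep_n}$, with origin $z_n/\ep_n$, with $A=2+|\nabla\lambda(0)|$ and $L=2C_A\gamma/\ep_n$. Take $z=\zeta\in\mathcal C/\ep_n$, and let $\rho$ be its time component. For small $\gamma$ and large $\rho$, continuity of the $r_i$ gives $\cL_n(\zeta)\le-\lambda(0)\rho/2$ and $E_n(\rho)\le\lambda(0)\rho/4$, while $w_n(0)$ is bounded. The conclusion of (b) would make $w_n(z)$ negative. So the solution exceeds $\theta_0$ at $z$, and the claim follows.

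The claim shows that every such $z'$ belongs to $\cI$, which gives the first part of (i). Every interior point $\bar z$ of $\cI$ lies in $z'+\mathcal C$ for some nearby $z'\in\cI$, which gives the second part. The claim also shows that $z'+\mathcal C\subset\cI$ for all $z'\in\cI\cap B_\gamma(\bar z)$. By this uniform cone condition, $\cI$ is the epigraph of a Lipschitz function near each boundary point. This proves (ii), with Rademacher's theorem.

In (iii), the points $z_n$ exist by (i) and the intermediate value theorem. For each $\eta>0$ and all small $\delta>0$, the compact set $\{\bar z+\delta z:|z|\le2,\ \ell\cdot z\ge\eta\}$ does not meet $\cI$. By (i) and a diagonal argument, there are $\eta_n,\delta_n\to0$ with $|z_n-\bar z|+\ep_n=o(\delta_n)$ such that $u^{\ep_n}\to0$ uniformly on the corresponding sets. Then $u_n=u^{\ep_n}(z_n+\ep_n\cdot)$ satisfies \eqref{flat} with $L_n=\delta_n/\ep_n$. Since $\omega_n(\rho)\le C(\ep_n\rho)^{\alpha'}$ for some $\alpha'>0$, \eqref{dini} holds as well. Theorem \ref{thm:flat} completes the proof.
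\end{proof}

\subsection{Asymptotically homogeneous environments}

Khanin, Khmelev and Sobolevskii \cite{KKS} showed that a bounded time-dependent potential can accelerate action minimizers by an amount that grows logarithmically with time. We use the same mechanism. The decay rate of the solution is lowered by $h$ at each of about $\log t$ nested scales, and this changes $r$ by only $O(h^2)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(ii)}]
We work in the variables $t$ and $y=x-2t$. Given a smooth $\phi(t,y)$, the function $e^{-\phi}$ solves the linearization of \eqref{kpp} at $0$ if we define $r$ by
\begin{equation}\label{defr}
r-1=\phi_{yy}-\phi_t-(1-\phi_y)^2 .
\end{equation}

\emph{Step 1: construction.} Fix $a\in(0,\frac12)$. Let $0\le\chi\le1$ be smooth, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and put $S(\eta)=\int_0^\eta\chi$. Let $T_1$ be large and $T_{n+1}=e^{T_n}$. For $T=T_n$, set
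$$
J=\lfloor\tfrac18\log T\rfloor,\quad h=\frac aJ,\quad \rho_j=6^{-j}\sqrt T,\quad s=t-T,\quad \eta_j=\frac{y+(2j+1)hs}{h\rho_j}.
$$
Note that $\rho_J\ge T^{1/4}$. For $|s|\le\sqrt T$, define
$$
\phi=y-h^2\sum_{j=0}^{J-1}\rho_j\,\chi(s/\rho_j)\,S(\eta_j),
$$
and let $\phi=y$ at all other times. With $a_j=\chi(s/\rho_j)\chi(\eta_j)$, we have
$$
1-\phi_y=h\sum_ja_j,\qquad -\phi_t=h^2\sum_j(2j+1)a_j+h^2\sum_j\chi'(s/\rho_j)S(\eta_j),\qquad \phi_{yy}=O(T^{-1/4}).
$$
The sum containing $\chi'$ has at most one non-zero term. If $a_{j+1}>0$, then $|s|<\rho_j/6$ and $|\eta_j|<\frac12$, so $a_j=1$. Hence $(a_j)$ has the form $(1,\dots,1,\vartheta,0,\dots,0)$ with $0\le\vartheta\le1$, and
$$
\sum_j(2j+1)a_j-\Big(\sum_ja_j\Big)^2=\vartheta-\vartheta^2 .
$$
By \eqref{defr}, $|r-1|\le C(h^2+T^{-1/4})$, with $C$ depending only on $\chi$. Choosing $a$ small and then $T_1$ large gives $|r-1|\le\delta/\log^2(2+t)$.

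Let $u$ have compactly supported initial data, and put $m_0(t)=\max\{x:u(t,x)\ge\theta_0\}$ for large $t$. Since $r\to1$ uniformly, $m_0(t)/t\to2$. By comparison, $u\le Ce^{-\phi}$. Below, $T=T_n$ with $n$ large, and constants may depend on $u$.

\emph{Step 2: the front lags shortly before time $T$.} Let $s_0=T^{1/5}$. For $s=-s_0$ and $|y|\le s_0$, all $|\eta_j|$ and $|s|/\rho_j$ are at most $\frac12$, so $\phi=(1-a)y+a^2s_0$. Since $\phi$ is increasing in $y$, we get $\phi\ge a^3s_0$ for $y\ge-a^2s_0$. Therefore
\begin{equation}\label{behind}
m_0(T-s_0)\le2(T-s_0)-a^2s_0 .
\end{equation}

\emph{Step 3: it has caught up shortly after time $T$.} The function $v=e^\phi u$ solves
$$
v_t=v_{yy}+2(1-\phi_y)v_y-uv .
$$
Let $2T_{n-1}\le t\le T$. Then $\phi(t,0)\ge0$, because $\eta_j\le0$ when $y=0$ and $s\le0$. Also $\frac12\le\phi_y\le1$. Thus $u\le1/t$ for $y\ge4\log t$. Put
$$
\underline v=\ep\,t^{-\Lambda}\varphi(\eta),\qquad \eta=\frac{y-4\log t}{\sqrt t}\in[0,2],\qquad\varphi(\eta)=\eta^2(2-\eta)^2 .
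$$
At both endpoints $\varphi'=0<\varphi''$. So, for a large absolute constant $\Lambda$,
$$
\varphi''+(\eta/2+4/\sqrt t)\,\varphi'+(\Lambda-1)\varphi\ge0\quad\text{on }[0,2],
$$
that is, $\underline v_t\le\underline v_{yy}-\underline v/t$. Moreover $(1-\phi_y)\underline v_y\ge0$, because $1-\phi_y$ vanishes unless $|s|<\sqrt T$ and $y<2h\sqrt T$, and there $\eta<1$. So $\underline v$ is a subsolution in the region $0\le\eta\le2$.

At $t=2T_{n-1}$, the heat kernel bound gives $v\ge u\ge e^{-CT_{n-1}}=T^{-C}$ in this region. We may thus take $\ep=T^{-C}$, and comparison yields $u(z')\ge T^{-C'}$ at the point $z'$ with $t=T$ and $x=2T+4\log T+1$.

Now apply Proposition \ref{prop:HL}(b) with origin $z'$, $A=1$, $L=T/2$ and $z=\zeta=(\rho,0)$, where $\rho=4C'\log T$. Here $w(0)\le\rho/2$, $\cL(\zeta)=-(1+o(1))\rho$ and $E(\rho)=o(\rho)$. Since $w\ge0$, the solution must exceed $\theta_0$ at $z'+\zeta$. So $m_0(T+\rho)\ge2T$.

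\emph{Step 4: conclusion.} By \eqref{behind} and Step 3, the mean speed of $m_0$ on $[T-s_0,T+\rho]$ is at least $2+a^2-o(1)$. Suppose that \eqref{conv} held for a wave $\Phi_c$. This wave is strictly decreasing and $r\to1$ uniformly. So continuous dependence gives $m_0(t+s)-m_0(t)\to cs$, uniformly for $s\in[0,1]$. Then $c\ge2+a^2$, which contradicts $m_0(t)/t\to2$.
\end{proof}

\subsection{Steep birth functions}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
Write $-g'(u_*)=g'(0)+3\gamma$, and choose $b>0$ with $2\pi^2/b^2<\gamma$. Let $\Gamma$ give mass $\frac12$ to each of the points $\tau=0$, $y=(0,\pm b)$. Take $M\ge\sup g/d$ and
$$
u(0,x)=u_0(x_1)\big(2+\cos(\pi x_2/b)\big),
$$
where $0\le u_0\le M/3$ is continuous, compactly supported and non-zero. The solution is even and $2b$-periodic in $x_2$. So it solves $\partial_tu=\Delta u-du+g(u^\flat)$, where $u^\flat(t,x)=u(t,x_1,x_2+b)$.

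Let $c=2\sqrt{g'(0)-d}$ and $m(t)=\max\{x_1:u(t,x_1,0)\ge\theta_0/2\}$. Comparison with the linearized equation gives $u\le Ce^{-c(x_1-ct)/2}$. Since $\lambda(p)\ge|p|^2+c^2/4$, we have $\cL(1,c',0)<0$ for $0<c'<c$. Proposition \ref{prop:HL}(b), which does not use (H4), then gives $u(t,c't,0)>\theta_0$ for large $t$. Thus $m(t)/t\to c$, and the translates of $u$ by $(t_n,m(t_n),0)$ satisfy \eqref{flat} with $\ell=(-c,1,0)$ and $L_n=t_n/2$.

An $\ell$-wave solves $\Phi''+c\Phi'+g(\Phi)-d\Phi=0$. It is therefore the classical KPP wave, which decreases strictly from $u_*$ to $0$. Suppose that the conclusion of Theorem \ref{thm:flat} holds. As in the proof of Theorem \ref{thm:speed}, we get $u(t,m(t)+x_1,x_2)\to\Phi(x_1)$ and $m(t+s)-m(t)\to cs$, both locally uniformly. A mollification $\tilde m$ of $m$ then satisfies $\tilde m-m=O(1)$, $\tilde m'\to c$ and $\tilde m''\to0$.

The difference $v=u-u^\flat$ solves $\partial_tv=\Delta v+Vv$, where $V=-d-\int_0^1g'(u^\flat+\sigma v)\,d\sigma$. It vanishes on $x_2=\pm b/2$, and by the maximum principle it is positive between these lines. Put $X=x_1-\tilde m(t)+A$. If $A$ is large, then for large $t$ both $u$ and $u^\flat$ are close to $u_*$ in the box $|X|,|x_2|\le b/2$, so $V\ge c^2/4+2\gamma$ there. The function
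$$
\underline v=e^{\gamma t/2-\tilde m'X/2}\cos(\pi X/b)\cos(\pi x_2/b)
$$
satisfies, in this box and for large $t$,
$$
\partial_t\underline v-\Delta\underline v=\Big(\frac\gamma2-\frac{\tilde m''X}2+\frac{(\tilde m')^2}4+\frac{2\pi^2}{b^2}\Big)\underline v\le V\underline v .
$$
By Hopf's lemma and comparison, $v\ge\ep\underline v$ in the box for some $\ep>0$ and all large $t$. This is impossible, since $v$ is bounded.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:sat} and Proposition \ref{prop:HL}}\label{app}

Let $B=B_R(z)\subset B_L$, and write $\omega=\omega(|z|+R)$. For $Z\in B$, Duhamel's formula from time $-L$ gives
$$
0\le u(Z)-\sum_ik_i*\big(\one_B\,g_i(\cdot,u)\big)(Z)\le C\,k(\{\zeta:Z-\zeta\notin B\})\le Ce^{\beta(|Z-z|-R)} .
$$
By (H2) and (H3), each non-zero $g_i(Z,\cdot)$ is increasing on a fixed neighborhood of $0$, and is bounded below by a positive multiple of $u$. So for small $\theta_0<\min\{1,M\}$, it is increasing on $[0,\theta_0]$ and satisfies $g_i(Z,u)\ge g_i(Z,\min\{u,\theta_0\})$. Using (H2) again, we obtain in $B$, for $0<\vartheta\le\theta_0$,
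\begin{align}
u&\le(1+C\omega)\,k*(\one_Bu)+Ce^{\beta(|\,\cdot\,-z|-R)},\label{up}\\
u&\ge(1-C\omega-C\vartheta^\alpha)\,k*\big(\one_B\min\{u,\vartheta\}\big).\label{down}
\end{align}
The total mass of $k$ is at least $1+2\gamma$, where $\gamma=\kappa/(2K)$. We now fix structural constants $\theta_0,\omega_0$ so small, and $R_0$ so large, that
$$
(1-C\omega_0-C\theta_0^\alpha)\,k(B_{R_0})\ge1+\gamma .
$$
Throughout the appendix we assume $\omega(L)\le\omega_0$.

\begin{proof}[Proof of Lemma \ref{lem:sat}]
For $R_0<R'\le R$, inequality \eqref{down} gives
$$
\inf_{B_{R'-R_0}(z)}u\ge(1+\gamma)\min\Big\{\inf_{B_{R'}(z)}u,\ \theta_0\Big\}.
$$
After $j=\lfloor R/(2R_0)\rfloor$ iterations, $u(z)\ge\min\{(1+\gamma)^je^{-R/C_0},(1+\gamma)\theta_0\}$. This exceeds $\theta_0$ if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HL}{\rm(a)}]
Let $n=\lceil\rho\rceil$ and $R=A'n$, with $A'$ to be chosen. We iterate \eqref{up} $n$ times, using $k*e^{\beta|\cdot|}\le Ce^{\beta|\cdot|}$. By Lemma \ref{lem:chernoff},
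$$
u(z)\le e^{Cn\omega}\int_{n\cK_{A'}}u(z-\zeta)\,k^{*n}(d\zeta)+(C/A')^n+C^ne^{-\beta A'n},
$$
where $C$ is structural. Since $u(z)\ge Me^{-An}$, we can choose $A'$ so that the last two terms add up to at most $u(z)/2$. By Lemma \ref{lem:chernoff} again,
$$
e^{-w(z)}\le C(A')\,n^{N+1}e^{Cn\omega}\max_{\zeta\in n\cK_{A'}}e^{-w(z-\zeta)-\cL(\zeta)} .
$$
Taking logarithms proves (a).
\end{proof}

For (b) we need a Harnack inequality.

\begin{lemma}\label{lem:harnack}
If $z$ and $z+\zeta$ lie in $B_{L/2}$, where $\zeta=(\tau,y)$ and $\tau>0$, then
$$
u(z)\le Ce^{K\tau+|y|^2/4\tau}\big(u(z+\zeta)+e^{-\beta L/2}\big).
$$
\end{lemma}

\begin{proof}
Let $\bar u=\one_{B_L}u$, and note that $\min\{u,\theta_0\}\ge\theta_0u/M$. By \eqref{up} and \eqref{down}, for $m=1$ we have on all of $\R^{1+N}$
$$
\bar u\le C\,k^{*m}*\bar u+Ce^{\beta(|\cdot|-L)},\qquad k^{*m}*\bar u\le C\bar u+Ce^{\beta(|\cdot|-L)} .
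$$
(Both inequalities are trivial outside $B_L$.) By iteration, they hold for a fixed integer $m\ge1+N/2$.

The density of $k_1^{*m}$ at $(\tau',y')$ is a constant multiple of $(\tau')^{m-1-N/2}e^{-K\tau'-|y'|^2/4\tau'}$, and
$$
\frac{|y'+y|^2}{\tau'+\tau}\le\frac{|y'|^2}{\tau'}+\frac{|y|^2}{\tau}.
$$
Hence $k_1^{*m}\le e^{K\tau+|y|^2/4\tau}\,k_1^{*m}(\cdot+\zeta)$. The same bound holds for $k^{*m}=k_1^{*m}*(\bar r_1\delta_0+\bar r_2\Gamma)^{*m}$, and so for $k^{*m}*\bar u$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HL}{\rm(b)}]
Constants may now depend on $A$. By the choice of $C_A$, we may assume that $\rho$ and $L/\rho$ are large and that $\omega(L)$ is small. We first prove, with no assumption on $u(z)$, that
\begin{equation}\label{obstacle}
w(z)\le\big(w(z')+\cL(\zeta)\big)^++E_1,\qquad E_1=C\big(\rho\,\omega(C\rho)+\sqrt\rho\,\big),
\end{equation}
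whenever $|z|\le2A\rho$, $\zeta\in\rho\cK_{2A}$, $z'=z-\zeta$ and $w(z')\le A\rho$.

Let $R=C_1\sqrt\rho$ and $z''=z'+(2R,0)$. Then $z-z''\in\rho\cK_{4A}$. By Lemma \ref{lem:harnack}, and since $L/\rho$ is large,
\begin{equation}\label{start}
u\ge e^{-w(z')-CR}\qquad\text{on }B_R(z'').
\end{equation}
Put $\xi=\nabla\cL(z-z'')$. Let $X$ have law $P_\xi$, and set $b=\E X$ and $\sigma^2=\E|X-b|^2$. The quantities $|\xi|$, $|b|$, $1/|b|$ and $\sigma^2$ are bounded in terms of $A$, and $b$ is a positive multiple of $z-z''$. Choose an integer $J\le C\rho$ with $|z-z''-Jb|\le|b|$. These bounds do not depend on $C_1$, so we can fix $C_1$ with $|b|^2+J\sigma^2\le R^2/2$.

We use \eqref{down} in $B_{C\rho}$ with $\vartheta=\rho^{-1/\alpha}$, and write $1-\ep$ for the factor that appears there. Thus $\ep\le C\omega(C\rho)+C/\rho$. For $0\le j\le J$, define
$$
\varphi_j(z''+Z)=\delta\,(1-\ep)^j\,e^{-\xi\cdot Z}\Big(1-\frac{|Z-jb|^2+j\sigma^2}{R^2}\Big)^+,
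\qquad \delta=e^{-\max\{w(z'),\,-\cL(\zeta)\}-C_2R}.
$$
Since $\E|Z-X-jb|^2=|Z-(j+1)b|^2+\sigma^2$, Jensen's inequality gives $(1-\ep)\,k*\varphi_j\ge\varphi_{j+1}$. Since $J\,\xi\cdot b=\cL(\zeta)+O(R)$ and $w(z')\ge0$, we also have
$$
\varphi_j\le\delta\,e^{\max\{0,-\cL(\zeta)\}+CR}\le e^{(C-C_2)R}.
$$
For large $C_2$, this gives $\varphi_j\le\vartheta$ for all $j\le J$, and \eqref{start} gives $\varphi_0\le u$. By \eqref{down} and induction, $u\ge\varphi_j$ for all $j\le J$. In particular,
$$
u(z)\ge\varphi_J(z)\ge\tfrac12\,\delta\,(1-\ep)^Je^{-\cL(z-z'')},
$$
which proves \eqref{obstacle}.

Now let $z$ and $\zeta$ be as in (b), and put $z'=z-\zeta$ and $R'=2C_0E_1$. We may assume $R'\le\rho/(2A)$. Let $\Lambda$ be a Lipschitz constant of $\cL$ on $\rho\cK_{2A}$. Suppose that $w(z')+\cL(\zeta)\le-\Lambda R'$. Applying \eqref{obstacle} at each point of $B_{R'}(z)$, with the same $z'$, we find $u\ge Me^{-E_1}\ge e^{-R'/C_0}$ on this ball. Lemma \ref{lem:sat} then gives $u(z)>\theta_0$, contrary to the assumption. Hence $w(z')+\cL(\zeta)>-\Lambda R'$, and \eqref{obstacle} becomes
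$$
w(z)\le w(z')+\cL(\zeta)+(1+2C_0\Lambda)E_1 .
$$
This proves (b).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGT} M. Aguerrea, C. Gomez and S. Trofimchuk, On uniqueness of semi-wavefronts, \emph{Math. Ann.} 354 (2012), 73--109.

\bibitem{AM} M. Alfaro and H. Matano, On the validity of formal asymptotic expansions in Allen-Cahn equation and FitzHugh-Nagumo system with generic initial data, \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012), 1639--1649.

\bibitem{BS} R. Benguria and A. Solar, An estimation of level sets for non local KPP equations with delay, arXiv:1801.06151.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Disorder, entropy and harmonic functions, \emph{Ann. Probab.} 43 (2015), 2332--2373.

\bibitem{BF} H. Berestycki and J. Fang, Forced waves of the Fisher-KPP equation in a shifting environment, \emph{J. Differential Equations} 264 (2018), 2157--2183.

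\bibitem{BH} H. Berestycki and F. Hamel, Generalized travelling waves for reaction-diffusion equations, \emph{Contemp. Math.} 446 (2007), 101--123.

\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{CD} G. Choquet and J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{DK} O. Diekmann and H. G. Kaper, On the bounded solutions of a nonlinear convolution equation, \emph{Nonlinear Anal.} 2 (1978), 721--737.

\bibitem{ES} L. C. Evans and P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985), 639--675.

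\bibitem{Gi} T. Giletti, Convergence to pulsating traveling waves with minimal speed in some KPP heterogeneous problems, arXiv:1304.0832.

\bibitem{GGM} T. Giletti, L. Girardin and H. Matano, Spreading properties of the Fisher-KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size, arXiv:2407.21549.

\bibitem{GL} L. Girardin and K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, \emph{Proc. Lond. Math. Soc.} 119 (2019), 1279--1335.

\bibitem{GWZ} H. Guo, K. Wang and M. Zhou, The Hamel-Nadirashvili conjecture for the Fisher-KPP equation, arXiv:2610.27896.

\bibitem{HN} F. Hamel and N. Nadirashvili, Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$, \emph{Arch. Ration. Mech. Anal.} 157 (2001), 91--163.

\bibitem{HR} F. Hamel and L. Rossi, Asymptotic one-dimensional symmetry for the Fisher-KPP equation, arXiv:2207.05147.

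\bibitem{HS} M. Holzer and A. Scheel, Accelerated fronts in a two-stage invasion process, \emph{SIAM J. Math. Anal.} 46 (2014), 397--427.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{KKS} K. Khanin, D. Khmelev and A. Sobolevskii, On the velocities of Lagrangian minimizers, \emph{Mosc. Math. J.} 5 (2005), 157--169.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou, S\'er. Int. A} 1 (1937), 1--26.

\bibitem{LNY} K.-Y. Lam, G. Nadin and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments II: Flux-limited solutions, arXiv:2410.14007.

\bibitem{LW} K.-Y. Lam and C.-H. Wu, On the logarithmic correction of transition fronts in shifting environments, arXiv:2509.11521.

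\bibitem{LWY} K.-Y. Lam, C.-H. Wu and X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.

\bibitem{LY} K.-Y. Lam and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, \emph{J. Math. Pures Appl.} 167 (2022), 1--47. Theorem numbers refer to arXiv:2101.06698.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, arXiv:1604.02994.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher-KPP equations, arXiv:1903.11274.

\bibitem{So} A. Solar, Stability of non-monotone and backward waves for delay non-local reaction-diffusion equations, arXiv:1808.07200.

\bibitem{Ta} I. Tamanini, \emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce, 1984.

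\bibitem{Th} H. R. Thieme, Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread, \emph{J. Math. Biol.} 8 (1979), 173--187.

\bibitem{U} K. Uchiyama, The behavior of solutions of some non-linear diffusion equations for large time, \emph{J. Math. Kyoto Univ.} 18 (1978), 453--508.

\end{thebibliography}

\end{document}
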